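\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}[theorem]{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem*{statement}{Statement}
\newtheorem*{claim}{Claim}

\newcommand{\RCA}{\mathsf{RCA}_0}
\newcommand{\HL}{\mathsf{HL}}
\newcommand{\HLb}{\mathsf{HL}^{\mathrm{bin}}}
\newcommand{\TT}{\mathsf{TT}^1}
\newcommand{\ER}{\mathsf{ER}^1}
\newcommand{\RT}{\mathsf{RT}}
\newcommand{\Ind}{\mathsf{Ind}}
\newcommand{\Bx}{\mathsf{Box}}
\newcommand{\DBx}{\mathsf{DBox}}
\newcommand{\ISig}{\mathsf{I}\Sigma^0}
\newcommand{\BSig}{\mathsf{B}\Sigma^0}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cH}{\mathcal{H}}
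\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\uh}{{\upharpoonright}}
\newcommand{\dom}{\operatorname{dom}}

\title{The Halpern--L\"auchli hierarchy is strict}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The level product of $d$ trees is the set of $d$-tuples of nodes of equal height, one from each tree. The Halpern--L\"auchli theorem in dimension $d$ says that any finite coloring of the level product of $d$ finitely branching leafless trees is constant on the level product of some strong subtrees with common levels. It holds in all $\omega$-models of $\RCA$.

We prove that, over $\RCA$, the theorem in dimension $d$ does not imply the theorem in dimension $d+1$, even for binary trees. We also prove that the pigeonhole principle for the rationals, studied by Frittaion and Patey, is equivalent to the tree theorem for singletons. As a consequence, the indivisibility theorems for the generic structures with $1,2,3,\dots$ linear orders form a strictly increasing chain between $\BSig_2$ and $\ISig_2$, whose first term is the tree theorem for singletons.
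\bigskip

\textbf{MSC classes} Primary: 03B30, 03F35 Secondary: 05D10, 03H15
\end{abstract}

\section{Introduction}

In 1966, Halpern and L\"auchli~\cite{HL} proved a pigeonhole principle for products of trees. It is the combinatorial basis of Milliken's tree theorem~\cite{Mil}, and through it of many computations of big Ramsey degrees. We consider its usual strong subtree form; the definitions are recalled in Section~\ref{sec:prereq}.

\begin{theorem}[Halpern and L\"auchli; see~\cite{Mil}]\label{thm:hl}
Let $S_0,\dots,S_{d-1}$ be finitely branching leafless trees. For every finite coloring of their level product, there are strong subtrees $R_i\subseteq S_i$ with a common level set whose level product is monochromatic.
\end{theorem}

Write $\HL_d$ for this statement with $d$ fixed, the trees given with a bound on their branching, and the number of colors arbitrary. Write $\HLb_d$ for its restriction to full binary trees. Thus $\HL_1$ is Milliken's tree theorem for height~1.

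The effective analysis of Theorem~\ref{thm:hl} was carried out by Angl\`es d'Auriac, Cholak, Dzhafarov, Monin and Patey~\cite{ACDMP}, in response to a question of Dobrinen. They proved that every instance computes a solution. Hence neither $\omega$-models nor computable reducibility can distinguish one dimension from another. For binary trees, first-order consequences cannot do so either: each $\HLb_d$ implies $\BSig_2$, and is $\Pi^1_1$-conservative over $\RCA+\BSig_2$ by a recent theorem of Patey~\cite{Pat} (see Corollary~\ref{cor:chain}). Yet the proof for several trees is much harder than the proof for one. This raises the problem of whether the dimension affects the logical strength of the theorem. To our knowledge, no two dimensions had been separated. We separate all of them.

\begin{maintheorem}\label{main1}
For every $d\geq1$, $\RCA+\HL_d$ does not prove $\HLb_{d+1}$.
\end{maintheorem}

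By compactness, $\RCA+\{\HL_d:d\geq 1\}$ is not finitely axiomatizable, and does not prove the sentence $\forall d\,\HLb_d$.

\subsection{The tree theorem and the rationals}

The tree theorem for singletons $\TT$, due to Chubb, Hirst and McNicholl~\cite{CHM}, asserts that any finite coloring of $2^{<\NN}$ has a monochromatic subset order-isomorphic to $2^{<\NN}$. It follows from $\ISig_2$. Corduan, Groszek and Mileti~\cite{CGM} showed that it does not follow from $\BSig_2$, and Chong, Li, Wang and Yang~\cite{CLWY} that it does not imply $\ISig_2$.

Frittaion and Patey~\cite{FP} studied the pigeonhole principle for the rationals $\ER$, which asserts that any finite coloring of $\mathbb{Q}$ has a monochromatic densely ordered subset. They proved that it too follows from $\ISig_2$ but not from $\BSig_2$. The implication $\TT\to\ER$ is easy, and the converse was left unsettled. Both principles have since been studied in the Weihrauch degrees~\cite{DSV,Gil,Pau}.

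\begin{maintheorem}\label{main2}
$\RCA\vdash\ER\leftrightarrow\TT$.
\end{maintheorem}

The principle $\ER$ has a natural version in each dimension. A \emph{$d$-order} is a set $A$ with $d$ linear orders $<_0,\dots,<_{d-1}$. It is \emph{dense} if, whenever $a_i<_ib_i$ are in $A\cup\{\pm\infty\}$ for $i<d$, some $x\in A$ satisfies $a_i<_ix<_ib_i$ for all $i<d$. The usual back-and-forth argument shows in $\RCA$ that there is one countable dense $d$-order up to isomorphism, and that it embeds every countable $d$-order. For $d=2$ it is known as the generic permutation. Let $\Ind_d$ state that every finite coloring of a dense $d$-order has a monochromatic substructure which is a dense $d$-order. Up to the deletion of endpoints, $\Ind_1$ is $\ER$.

\begin{corollary}\label{cor:chain}
Over $\RCA$, all the implications in the chain
\[
\ISig_2\to\cdots\to\Ind_3\to\Ind_2\to\Ind_1\to\BSig_2
\]
hold and are strict. Moreover, $\TT$ does not imply $\HLb_2$. For every $d\geq 1$, the theories $\RCA+\Ind_d$ and $\RCA+\HLb_d$ have the same $\Pi^1_1$ consequences as $\RCA+\BSig_2$.
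\end{corollary}

\begin{proof}
The implications are proved in Section~\ref{sec:equiv}, together with $\HLb_d\to\Ind_d$. Theorem~\ref{thm:sep} and Proposition~\ref{prop:equiv} show that $\HL_d$ does not imply $\Ind_{d+1}$. This gives all the non-implications except the last one in the chain, which is in~\cite{FP}.

Patey~\cite{Pat} proved that the Ordered Variable Word theorem for words is $\Pi^1_1$-conservative over $\RCA+\BSig_2$. That theorem implies $\HLb_d$ by the argument of Carlson and Simpson~\cite{CS}. Indeed, the level product of $d$ binary trees is the set of words over the alphabet $2^d$. The words generated by an infinite ordered variable word over this alphabet form the level product of their $d$ projections, and these projections are strong subtrees with common levels.
\end{proof}

\section{Prerequisites}\label{sec:prereq}

\subsection{Weak theories}

We refer to Simpson~\cite{Sim} for $\RCA$, the induction schemes $\ISig_n$ and the collection schemes $\BSig_n$. Over $\RCA$, the infinite pigeonhole principle $\RT^1$ is equivalent to $\BSig_2$ (Hirst~\cite{Hir}). For a first-order structure $M$ and a finite tuple $Z$ of subsets of $M$, let $M[Z]$ be the second-order structure consisting of $M$ and the $\Delta_1(Z)$-definable sets. If $(M,Z)$ satisfies the basic axioms and $\Sigma_1(Z)$-induction, then $M[Z]\models\RCA$; see~\cite[Section IX.1]{Sim}.

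We use the failure of $\ISig_2$ in the following form.

\begin{lemma}[{\cite[Lemma 3.6]{CGM}}; see also {\cite[Section 3]{FP}}]\label{lem:cut}
$\RCA+\neg\ISig_2$ proves that there are $b\in\NN$ and $h:b\times\NN\to\NN$ such that those limits $h(i)=\lim_sh(i,s)$, $i<b$, which exist are unbounded.
\end{lemma}

\subsection{Trees and boxes}

A \emph{tree} is a nonempty set $S\subseteq\NN^{<\NN}$ closed under prefixes, and $S(n)$ is its set of nodes of length $n$. In $\HL_d$, each tree comes with a function $g$ such that $\sigma(n)<g(n)$ for all its nodes $\sigma$ and all $n<|\sigma|$. The \emph{level product} of $S_0,\dots,S_{d-1}$ is $\bigcup_n\prod_{i<d}S_i(n)$. Length, restriction and extension of tuples are understood coordinatewise.

A \emph{strong subtree} of $S$ with level set $\{n_0<n_1<\cdots\}$ is a union of sets $R(t)\subseteq S(n_t)$, where $R(0)$ is a singleton and $R(t+1)$ consists of exactly one extension of each immediate successor in $S$ of each node of $R(t)$.

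We also need the dense-set form of the Halpern--L\"auchli theorem, but only in the metatheory.

\begin{theorem}[Halpern and L\"auchli; see {\cite[Chapter 3]{DK}}]\label{thm:dense}
Let the level product of finitely branching leafless rooted trees $\Theta_0,\dots,\Theta_{d-1}$ be finitely colored. There are a color $c$, a level $n$ and nodes $b_i\in\Theta_i(n)$ with the following property. For every $t\geq n$ there are $q\geq t$ and sets $F_i\subseteq\Theta_i(q)$ of extensions of $b_i$ such that every node of $\Theta_i(t)$ above $b_i$ has an extension in $F_i$, and $\prod_iF_i$ has color $c$.
\end{theorem}

Let $D_d$ be the level product of $d$ copies of $2^{<\NN}$. A \emph{$d$-box} is a $d$-tuple $P$ of leafless subtrees of $2^{<\NN}$, and $\otimes P\subseteq D_d$ is its level product. The box is \emph{perfect} if, in each of its trees, every node has two incomparable extensions.

A \emph{$d$-stem of length $\ell$} is a $d$-tuple $v$ of nonempty subsets of $2^\ell$, and $\otimes v=\prod_iv_i$. The $\ell$-th levels of a box $P$ form a stem $P\uh\ell$. A stem $u$ \emph{extends} $v$ if $v_i=\{\sigma\uh\ell:\sigma\in u_i\}$ for each $i$.

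\subsection{Baire category}

For a compact metrizable space $\Omega$, let $K(\Omega)$ be the space of its nonempty compact subsets with the Vietoris topology. We use three classical facts; see Kechris~\cite[8.41, 19.1 and 24.14]{Kec}.
\begin{itemize}
\item (Kuratowski--Ulam) If a subset of a product of two Polish spaces is meager, then comeager many of its sections are meager.
\item (Mycielski--Kuratowski) If $R\subseteq\Omega^n$ is comeager, then for comeager many $H\in K(\Omega)$, all $n$-tuples of distinct points of $H$ belong to $R$.
\item A semicontinuous real function on $\Omega$ is continuous at comeager many points.
\end{itemize}

\section{Equivalence theorem}\label{sec:equiv}

In this section we show that $\Ind_d$ is equivalent to two statements about perfect boxes. The weaker-looking one is the statement we refute in Section~\ref{sec:sep}.

Let $f:D_d\to k$. A color $c$ is \emph{adherent} to a $d$-box $P$ if every $\sigma\in\otimes P$ has an extension of color $c$ in $D_d$. It is \emph{dense} in $P$ if every $\sigma\in\otimes P$ has an extension of color $c$ in $\otimes P$. Since the trees have no leaves, in both cases there are arbitrarily long such extensions.

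\begin{statement}
$\Bx_d$: for every finite coloring of $D_d$, some color is adherent to a perfect $d$-box.

$\DBx_d$: for every finite coloring of $D_d$, some color is dense in a perfect $d$-box.
\end{statement}

\begin{proposition}\label{prop:equiv}
For every $d\geq1$, $\RCA\vdash\Bx_d\leftrightarrow\DBx_d\leftrightarrow\Ind_d$.
\end{proposition}

Main Theorem~\ref{main2} follows, since $\DBx_1$ is a restatement of $\TT$. Indeed, a color which is dense in a perfect tree yields a monochromatic copy of $2^{<\NN}$ by primitive recursion. Conversely, the downward closure of such a copy is a perfect tree in which its color is dense.

Downward closure also gives $\HLb_d\to\DBx_d$. Adding a dummy coordinate gives $\Bx_{d+1}\to\Bx_d$, and coloring tuples according to their length gives $\Bx_d\to\RT^1$. We prove Proposition~\ref{prop:equiv} by a cycle of three lemmas.

\begin{lemma}[$\RCA$]
Each of $\ISig_2$ and $\Bx_d$ implies $\DBx_d$.
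\end{lemma}

\begin{proof}
Let $f:D_d\to k$. Under $\ISig_2$, we argue as in~\cite{CHM}: choose $\sigma\in D_d$ above which the number of colors is least. Then $f(\sigma)$ is dense in the box whose $i$-th tree consists of the strings comparable with $\sigma_i$.

Now assume $\Bx_d$ and $\neg\ISig_2$, and take $b,h$ from Lemma~\ref{lem:cut}. For $\tau\in D_d$ of length $s$, let
\[
F(\tau)=\{(i,j,c)\in b\times b\times k:\exists n\leq s\ (h(i,s)\leq n\leq h(j,s)\wedge f(\tau\uh n)=c)\}.
\]
This is a finite coloring, so some value $E$ of $F$ is adherent to a perfect box $P$. Let $x$ be the tuple of leftmost paths of $P$. By $\RT^1$, there is $c$ such that $f(x\uh n)=c$ for infinitely many $n$. We show that $c$ is dense in $P$.

Fix $\sigma\in\otimes P$. Choose $i$, then $n$, then $j$, so that the limits $h(i),h(j)$ exist, $|\sigma|\leq h(i)\leq n\leq h(j)$, and $f(x\uh n)=c$. A sufficiently long extension of $x\uh h(j)$ with $F$-color $E$ shows that $(i,j,c)\in E$. Extend $\sigma$ to some $\sigma'\in\otimes P$ of length $h(j)$. A sufficiently long extension of $\sigma'$ with $F$-color $E$ shows that $f(\sigma'\uh n')=c$ for some $n'\in[h(i),h(j)]$. The tuple $\sigma'\uh n'$ extends $\sigma$ and belongs to $\otimes P$.
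\end{proof}

For a binary string $\rho$, let $I_\rho\subseteq(0,1)$ be the corresponding open dyadic interval and $\mu(\rho)$ its midpoint. The map $\mu$ is injective, and $\mu(\rho')\in I_\rho$ if and only if $\rho'$ extends $\rho$. Make $D_d$ a $d$-order by letting $<_i$ compare tuples $\tau$ according to $\mu(\tau_i)$, with ties broken by their codes.

\begin{lemma}[$\RCA$]
$\DBx_d$ implies $\Ind_d$.
\end{lemma}

\begin{proof}
Since $D_d$ embeds into any dense $d$-order, it is enough to find a monochromatic dense $d$-order inside $D_d$, given a finite coloring of $D_d$. Let $c$ be dense in a perfect box $P$. Call a finite set $B\subseteq\otimes P$ \emph{spaced} if, for every $i$, the numbers $\mu(\tau_i)$ for $\tau\in B$ are distinct, and each of the $|B|+1$ gaps they leave in $(0,1)$ includes some $I_\rho$ with $\rho\in P_i$. This is a $\Sigma^0_1$ property, and the empty set has it.

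Let $B$ be spaced, and choose a gap in each coordinate $i$, with witness $\rho_i$. Take three pairwise incomparable extensions of $\rho_i$ in $P_i$, and let $\rho_i'$ be the middle one. There are arbitrarily long $\tau\in\otimes P$ of color $c$ with $\tau_i$ extending $\rho_i'$ for all $i$. For any such $\tau$, the set $B\cup\{\tau\}$ is spaced.

Build an increasing sequence of spaced sets by primitive recursion, adding at each round a point inside every tuple of gaps present at the start of the round. Choosing points of increasing lengths ensures that the union exists. It is a dense $d$-order of color $c$.
\end{proof}

\begin{lemma}[$\RCA$]
$\Ind_d$ implies $\Bx_d$.
\end{lemma}

\begin{proof}
Fix a set $A\subseteq D_d$ of tuples of pairwise distinct lengths which contains an extension of every member of $D_d$. Then $A$ is a dense $d$-order. Given a finite coloring of $D_d$, let $B\subseteq A$ be a dense $d$-order of some color $c$.

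Call a string $\rho$ \emph{$i$-good} if at least two $\tau\in B$ have $\tau_i$ extending $\rho$. In that case the set of such $\tau$ includes an interval of $(B,<_i)$. Take $\alpha<_i\beta<_i\gamma$ in this interval. Each of $(\alpha,\beta)$ and $(\beta,\gamma)$ contains infinitely many members of $B$, hence two whose $i$-th coordinates share a prefix of length $|\beta|+1$. The two prefixes extend $\rho$, and they differ, since their dyadic intervals lie on opposite sides of $\mu(\beta_i)$. So every $i$-good string has two incomparable $i$-good extensions.

Goodness is $\Sigma^0_1$ and passes to prefixes. Primitive recursion and downward closure therefore give a perfect tree $P_i$ of $i$-good strings. If $\sigma\in\otimes P$, the $d$ intervals of $B$ associated with the $\sigma_i$ have a common point. This point extends $\sigma$ and has color $c$.
\end{proof}

\section{Separation theorem}\label{sec:sep}

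Fix $d\geq1$. Unless another dimension is specified, boxes and stems are $d$-boxes and $d$-stems. Since $\HLb_{d+1}$ implies $\Bx_{d+1}$, Main Theorem~\ref{main1} is a consequence of the following.

\begin{theorem}\label{thm:sep}
$\RCA+\HL_d\nvdash\Bx_{d+1}$.
\end{theorem}

We derive it from an extension property, whose proof takes up the rest of the section.

\begin{proposition}\label{prop:step}
There are a first-order structure $M$, a cofinal increasing sequence $(k_m)_{m\in\omega}$ in $M$, a set $X\subseteq M$, and a class of finite sequences of subsets of $M$, called \emph{admissible}, with the following properties. The empty sequence is admissible, and for every admissible $\vec T$ of length $m$:
\begin{enumerate}
\item $M[X,\vec T]\models\RCA$;
\item $X$ is an instance of $\Bx_{d+1}$ with no solution in $M[X,\vec T]$;
\item every instance of $\HL_d$ in $M[X,\vec T]$ with at most $k_m$ colors has a solution in $M[X,\vec T,T]$ for some $T$ such that $(\vec T,T)$ is admissible.
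\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:sep}]
The structure $M$ will be uncountable, so we combine the iteration with a L\"owenheim--Skolem argument. We choose sets $T^0,T^1,\dots$ with admissible initial segments, and put $Z_m=(X,T^0,\dots,T^{m-1})$. We also choose countable sets $M_0\subseteq M_1\subseteq\cdots$ such that $M_m$ is the domain of an elementary substructure of $(M,Z_m)$, and fix an enumeration of each $M_m$.

Order $\omega^2$ in type $\omega$. At stage $m$, consider the first untreated pair $(j,t)$ such that $j\leq m$ and the $t$-th element of $M_j$ is an index, relative to $Z_j$, of an instance of $\HL_d$ with at most $k_m$ colors. Choose $T^m$ by applying (3) to this instance, or to a trivial instance if there is no such pair. As the $k_m$ are cofinal, every pair which names an instance is eventually treated.

Let $M^*=\bigcup_mM_m$. For every $m$, $M^*$ is the domain of an elementary substructure of $(M,Z_m)$. Properties (1) and (2), and the existence of a $\Delta_1(Z_m)$ solution to an instance with a given index, are first-order properties of $(M,Z_m)$. Hence the increasing union of the structures $M^*[Z_m\cap M^*]$ satisfies $\RCA+\HL_d+\neg\Bx_{d+1}$.
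\end{proof}

The construction uses several known ideas. The instance $X$ spends one bit of its colors on each block of Turing functionals, as in Corduan, Groszek and Mileti~\cite{CGM}. Solutions are built by carrying a finite family of stems, one of which is homogeneous for any coloring to come, and selecting a branch only at the end. This is the scheme of Liu and Patey~\cite{LP}. As in Patey~\cite{Pat}, we decide a whole block of $\Sigma^0_1$ formulas on all stems at once. Models of $\BSig_2$ with a cofinal $\omega$-sequence and many coded sequences go back to Mytilinaios and Slaman~\cite{MS}, and were used for separations by Chong, Slaman and Yang~\cite{CSY}.

The new difficulty is that a single bit must defeat arbitrarily many functionals, on all stems, through any finite number of nested applications of $\HL_d$. Sections~\ref{sec:large} to~\ref{sec:forcing} deal with this in the standard universe, with no effectivity constraint. Their outcome is an arithmetical statement, which we then apply inside a nonstandard model.

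\subsection{Large classes}\label{sec:large}

Let $\cK$ be the compact space of boxes, with basic clopen sets $[v]=\{T:T\uh\ell=v\}$ for $v$ a stem of length $\ell$. A clopen subset of $\cK^n$ \emph{has length $\ell$} if membership in it depends only on the restrictions of the $n$ boxes to $\ell$. We identify such a set with a finite set of $n$-tuples of stems.

\begin{definition}
Let $k\geq1$. An open set $\cO\subseteq\cK$ is \emph{$k$-large} if there is $\ell$ such that every coloring $(2^\ell)^d\to k$ is constant on $\otimes v$ for some stem $v$ of length $\ell$ with $[v]\subseteq\cO$.
\end{definition}

If $\ell$ is a witness then so is every larger number, as one sees by padding strings with zeros. If $\cO$ is $k$-large and clopen of length $\ell$, then $\ell$ itself is a witness, as one sees by composing colorings with restriction to $\ell$.

For open $\cO\subseteq\cK^{m+1}$, let $Q_k\cO$ be the set of $\vec T\in\cK^m$ whose section $\{T:(\vec T,T)\in\cO\}$ is $k$-large. Largeness is witnessed by a compact subset. Therefore $Q_k\cO$ is open, and the monotone operator $Q_k$ commutes with increasing unions of open sets. It also preserves being clopen of length $\ell$, and $Q_k(\cV\times\cK)=\cV$.

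Given $\vec k=(k_0,\dots,k_{n-1})$ and an open set $\cO\subseteq\cK^n$, define
\[
\cO^{(n)}=\cO,\qquad\cO^{(m)}=Q_{k_m}\cO^{(m+1)}\subseteq\cK^m\quad(m<n).
\]
We call $\cO$ \emph{$\vec k$-large} if $\cO^{(0)}$ contains the empty sequence. By the preceding remarks, every $\vec k$-large open set has a $\vec k$-large clopen subset.

\subsection{Local requirements}

Let $C=(2^\omega)^{d+1}$. Each bit of $X$ will be given by a continuous map $C\to2$, which we build piece by piece.

A compact subset of $C$ is \emph{degenerate} if there is $i\leq d$ such that no two of its points differ only in coordinate $i$. A set is \emph{thin} if it is a finite union of degenerate compact sets. In particular, finite sets are thin.

\begin{definition}
A \emph{patch} is a continuous map from a clopen subset of $C$ to $2$. A \emph{requirement} is a set of patches closed under extension. A requirement $\cR$ is \emph{local at} $y\in C^s$ if, for every open $U\subseteq C$ containing the $s$ entries of $y$ and every thin $\Gamma$, some $\pi\in\cR$ has $\dom\pi\subseteq U\setminus\Gamma$. It is \emph{$s$-local} if it is local at some $y\in C^s$.
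\end{definition}

An $s$-local requirement is nonempty, and is $s'$-local for all $s'\geq s$.

\begin{lemma}\label{lem:local}
\leavevmode
\begin{enumerate}
\item If $\cR$ is $s$-local and $\cR'$ is $s'$-local, then $\cR\cap\cR'$ is $(s+s')$-local.
\item Let $B\subseteq C$ be the set of tuples of paths through a perfect $(d+1)$-box. The patches taking both values on $B$ form a $1$-local requirement.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $y,y'$ be witnesses, let $U$ be an open set containing their entries, and let $\Gamma$ be thin. Choose $\pi\in\cR$ whose domain lies in $U$ and avoids both $\Gamma$ and the entries of $y'$. Then choose $\pi'\in\cR'$ with domain in $(U\setminus\dom\pi)\setminus\Gamma$. The patch $\pi\cup\pi'$ belongs to both requirements.

(2) The set $B$ is a product of perfect sets, so a degenerate compact set has nowhere dense intersection with $B$, relative to $B$. The same is then true of a thin set $\Gamma$. If $U$ is a neighborhood of a point of $B$, the open set $U\setminus\Gamma$ thus contains two points of $B$. Give different values to small clopen neighborhoods of these points.
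\end{proof}

The dimension enters through the next lemma: the image of a sufficiently generic product of $d$ compact sets is thin. Its proof is a canonization argument of a familiar kind (compare~\cite{KSZ}), which we give in full.

Let $\Omega=\prod_{j\in J}\Omega_j$ be a finite product of Cantor spaces. A \emph{rectangle} is a product $W=\prod_jW_j$ of nonempty clopen sets $W_j\subseteq\Omega_j$. Let $\cH(W)=\prod_jK(W_j)$, a clopen subset of $\cH(\Omega)$. Unions and inclusions between members of $\cH(\Omega)$ are taken coordinatewise.

\begin{lemma}[Generic families]\label{lem:generic}
Let $y:\Omega\to C^r$ be continuous at comeager many points. There are a rectangle $W$ and a nonempty class of members of $\cH(W)$, called \emph{generic}, such that for every generic $G$:
\begin{enumerate}
\item every $G'\in\cH(W)$ included in $G$ is generic, and $G\cup H$ is generic for comeager many $H\in\cH(W)$;
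\item $y$ is continuous at every point of $\prod_jG_j$;
\item for every $x\in\prod_jG_j$, the entries of the tuples $y(x')$, where $x'\in\prod_jG_j$ differs from $x$ in at most $d$ coordinates, form a thin set.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Omega^*$ be the set of continuity points of $y$. The map $y$ has entries $y_p:\Omega\to C$ for $p<r$, and \emph{components} $y_{p,i}:\Omega\to2^\omega$ for $p<r$ and $i\leq d$. Say that a component $z$ \emph{ignores $j$} on a rectangle $V$ if $z(x)=z(x')$ whenever $x,x'\in V\cap\Omega^*$ differ only at $j$. This property passes to subrectangles. After shrinking finitely many times, we get a rectangle $W$ such that, for all $z$ and $j$, either $z$ ignores $j$ on $W$, or it does so on no subrectangle of $W$. Let $J_z$ be the set of $j$ of the second kind.

For $L\subseteq J$, let $W^L$ be the space of pairs $(x,x')\in W^2$ which agree outside $L$. Suppose that $j\in L\cap J_z$. We check that the equation $z(x)=z(x')$ defines a nowhere dense subset of $W^L$.

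A basic open subset of $W^L$ is given by $x\in V$ and $x'\in V'$, where $V,V'$ are subrectangles of $W$ with the same factors outside $L$. Since $z$ does not ignore $j$ on $V$, it takes distinct values at two continuity points in $V$ which differ only at $j$. So there are rectangles $V^0,V^1\subseteq V$, with the same factors outside $j$, such that $z[V^0]$ and $z[V^1]$ have disjoint closures. Choose $x^*\in V'\cap\Omega^*$ whose coordinates outside $L$ lie in these common factors. For some $\epsilon<2$, the value $z(x^*)$ is not in the closure of $z[V^\epsilon]$. The pairs in $W^L$ with $x\in V^\epsilon$ and $x'$ close enough to $x^*$ form a nonempty open set on which $z(x)\neq z(x')$, as required.

Call $G\in\cH(W)$ \emph{canonical} if $\prod_jG_j\subseteq\Omega^*$ and, for every component $z$ and all $x,x'\in\prod_jG_j$,
\begin{equation}\label{eq:canon}
z(x)=z(x')\iff x\text{ and }x'\text{ agree on }J_z.
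\end{equation}
The implication from right to left follows from $\prod_jG_j\subseteq\Omega^*$, by changing one coordinate at a time. The other implication asks that certain tuples of distinct points avoid the nowhere dense sets just found, where $L$ is the set on which $x$ and $x'$ differ. By the Mycielski--Kuratowski theorem, applied to the disjoint union of the $W_j$, comeager many $G$ are canonical. Being canonical also passes to smaller families.

Call $G$ \emph{generic} if $G\cup H$ is canonical for comeager many $H\in\cH(W)$. The map $(H,H')\mapsto H\cup H'$ is continuous and open, so preimages of comeager sets under it are comeager. By the Kuratowski--Ulam theorem, comeager many $G$ are generic, and (1) holds. Generic families are canonical, which gives (2).

For (3), fix $p<r$ and $L\subseteq J$ with $|L|\leq d$. Let $F$ be the compact set of $x'\in\prod_jG_j$ which agree with $x$ outside $L$. The $d+1$ sets $J_{y_{p,i}}\cap L$ cannot each have an element missing from all the others. So one of them, say the $i$-th, is included in the union of the others. By~\eqref{eq:canon}, coordinate $i$ of a point of $y_p[F]$ is determined by its other coordinates. By (2), $y_p[F]$ is compact, so it is degenerate. There are finitely many pairs $(p,L)$.
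\end{proof}

\subsection{Preservation of locality}

A family of requirements $(\cR_T)$ indexed by a topological space is \emph{open} if $\{T:\pi\in\cR_T\}$ is open for every patch $\pi$. The next lemma is the core of the proof. Its conclusion has the same form as its hypothesis, which will allow us to iterate it.

\begin{lemma}[Preservation]\label{lem:preserve}
Let $\cU\subseteq\cK$ be $k$-large and clopen of length $\ell$, and let $s\geq1$. Let $(\cR_T)_{T\in\cK}$ be an open family of requirements such that $\cR_T$ is $s$-local for comeager many $T\in\cU$. Then the requirement
\[
\cR^*=\{\pi:\{T:\pi\in\cR_T\}\text{ is $k$-large}\}
\]
is $r$-local, where $r=s\cdot2^{d2^\ell}$.
\end{lemma}

\begin{proof}
Let $J=d\times2^\ell$. For $j=(i,\sigma)\in J$, let $\Omega_j$ be the set of reals extending $\sigma$, and put $\Omega=\prod_j\Omega_j$. Given $H\in\cH(\Omega)$ and a stem $v$ of length $\ell$, let $H^v\in[v]$ be the box whose $i$-th tree has $\bigcup_{\sigma\in v_i}H_{(i,\sigma)}$ as its set of paths. Up to homeomorphism, $H\mapsto H^v$ is a coordinate projection onto $[v]$. Put
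\[
\cS_H=\bigcap\{\cR_{H^v}:v\text{ has length }\ell\text{ and }[v]\subseteq\cU\}.
\]
This is an open family. By Lemma~\ref{lem:local}(1), $\cS_H$ is $r$-local for comeager many $H$.

\medskip\noindent\emph{Step 1: locating the requirements.}
Let $\Lambda$ be the set of $(x,y)\in\Omega\times C^r$ such that, for every rectangle $V\ni x$ and every open $Y\ni y$, the set
\[
\{H\in\cH(V):\cS_H\text{ is local at some point of }Y\}
\]
is nonmeager. The set $\Lambda$ is closed. Each section $\Lambda_x$ is nonempty. Otherwise, finitely many counterexamples $Y$ would cover $C^r$, and $\cH(V)$ would be meager for $V$ the intersection of the corresponding rectangles.

Identify $C^r$ with a compact set of reals, and let $y(x)=\min\Lambda_x$. This function is lower semicontinuous, so Lemma~\ref{lem:generic} applies to it. Fix $W$ and the generic families given by that lemma, and a point $x^*\in W$ such that $(\{x^*_j\})_j$ is generic. We show that $\cR^*$ is local at $y(x^*)$. Fix an open set $U$ containing the entries of $y(x^*)$, and a thin set $\Gamma$.

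\medskip\noindent\emph{Step 2: building the patches.}
We construct increasing sequences of generic families $A^n$ of finite sets, of sets $E^n\subseteq\prod_jA^n_j$, of lengths $\lambda_n\geq\ell$, and of patches $\pi_n$ with domain in $U\setminus\Gamma$. At each stage, one point $x^n\in E^n$ is \emph{active}. The $E^n$ are finite, so we can arrange that every point of $\bigcup_nE^n$ is active infinitely often. The following properties will hold.
\begin{itemize}
\item[(a)] Distinct points of $A^n_j$ differ below $\lambda_n$. Every point of $A^{n+1}_j$ agrees below $\lambda_n$ with a point of $A^n_j$.
\item[(b)] If $x\in E^n$, $x'\in\Omega$ and $x'\uh\lambda_n=x\uh\lambda_n$, then $x'\in W$ and the entries of $y(x')$ lie in $U\setminus\dom\pi_n$.
\item[(c)] $E^{n+1}$ is the set of $x'\in\prod_jA^{n+1}_j$ for which there is $x\in E^n$ such that $x'\uh\lambda_n=x\uh\lambda_n$ and $x'_j\neq x_j$ for at most $d$ indices $j$.
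\item[(d)] There are $\nu_n\in[\lambda_n,\lambda_{n+1}]$ and nonempty sets $w^n_j\subseteq2^{\nu_n}$ such that $\pi_{n+1}\in\cS_H$ whenever $H_j\uh\nu_n=w^n_j$ for all $j$. Every string in $w^n_j$ extends $x^n_j\uh\lambda_n$ and is a prefix of a point of $A^{n+1}_j$.
\end{itemize}
Here $H_j\uh\nu$ is the set of restrictions to $\nu$ of the points of $H_j$.

Start with $A^0_j=\{x^*_j\}$, $E^0=\{x^*\}$ and $\pi_0=\emptyset$. Continuity of $y$ at $x^*$ gives $\lambda_0$.

At stage $n$, let $V\subseteq W$ be the rectangle of points which agree with $x^n$ below $\lambda_n$. By (b), the set $Y=(U\setminus\dom\pi_n)^r$ is an open neighborhood of $y(x^n)$. Since $(x^n,y(x^n))\in\Lambda$, there is $H\in\cH(V)$ such that $\cS_H$ is local at a point of $Y$ and $A^n\cup H$ is generic.

Let $\Gamma'$ be the set of entries of all $y(x')$, where $x'\in\prod_j(A^n_j\cup H_j)$ differs from some member of $E^n$ in at most $d$ coordinates. It is thin by Lemma~\ref{lem:generic}(3). Choose $\pi\in\cS_H$ with
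\[
\dom\pi\subseteq(U\setminus\dom\pi_n)\setminus(\Gamma\cup\Gamma'),
\]
and let $\pi_{n+1}=\pi_n\cup\pi$. As the family $(\cS_H)$ is open, the first assertion of (d) holds with $w^n_j=H_j\uh\nu_n$ for $\nu_n$ large enough. Obtain $A^{n+1}_j$ by adding to $A^n_j$ one point of $H_j$ above each string of $w^n_j$, and define $E^{n+1}$ by (c).

If $x'\in E^{n+1}$, the entries of $y(x')$ lie in $U\setminus\dom\pi_n$ by (b). They also lie in $\Gamma'$, so they avoid $\dom\pi_{n+1}$. Since $y$ is continuous at the finitely many points of $E^{n+1}$, any large enough $\lambda_{n+1}$ satisfies (a) and (b). This ends the construction.

\medskip
Let $\Theta_j$ be the rooted tree whose $n$-th level is $A^n_j\uh\lambda_n$, ordered by extension. By (a), it is finitely branching and leafless. Call $e\in\prod_j\Theta_j(n)$ \emph{marked} if $e=x\uh\lambda_n$ for some $x\in E^n$. Induction on $n'$, using (c), gives the following.
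\begin{itemize}
\item[$(*)$] Let $e$ be marked at level $n\leq n'$, let $L\subseteq J$ have size at most $d$, and let $b_j\in\Theta_j(n')$ extend $e_j$ for $j\in L$. Then $e$ has a marked extension $e'$ at level $n'$ with $e'_j=b_j$ for all $j\in L$.
\end{itemize}

\noindent\emph{Step 3: largeness.}
It remains to show that some $\pi_n$ belongs to $\cR^*$. Suppose not, and write $\cO_n=\{T:\pi_n\in\cR_T\}$. For each $n$ there is a coloring $\psi_n:(2^{\lambda_n})^d\to k$ which is nonconstant on $\otimes u$ for every stem $u$ of length $\lambda_n$ with $[u]\subseteq\cO_n$.

Let $e$ be marked at level $n\leq t$. A \emph{$t$-grid above $e$} consists of a level $\hat t\geq t$ and sets $B_j\subseteq\Theta_j(\hat t)$ of extensions of $e_j$, for $j\in J$, such that every node of $\Theta_j(t)$ above $e_j$ has an extension in $B_j$. The grid \emph{gives color $c$} to $\sigma\in(2^\ell)^d$ if $\psi_{\hat t}$ is constantly $c$ on $\prod_{i<d}B_{(i,\sigma_i)}$.

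\begin{claim}
There are a marked $e$, at some level $n$, and $\chi:(2^\ell)^d\to k$ such that for every $t\geq n$, some $t$-grid above $e$ gives color $\chi(\sigma)$ to every $\sigma$.
\end{claim}

\begin{proof}
We treat the tuples $\sigma$ one at a time, starting from the tuple of roots and the grids formed by whole levels. Suppose that $e$ is marked at level $n$, and that for each $t\geq n$ we have a $t$-grid $(\hat t,(B^t_j)_j)$ above $e$ giving the chosen colors to the tuples treated so far. For each $a\in\Theta_j(t)$ above $e_j$, choose an extension $\beta^t_j(a)\in B^t_j$.

Let $\sigma$ be the next tuple, and $L=\{(i,\sigma_i):i<d\}$. Color the level product of the $d$ trees $\Theta_j$ above $e_j$, $j\in L$, by giving a tuple $(a_j)_{j\in L}$ of level $t$ the color $\psi_{\hat t}((\beta^t_j(a_j))_{j\in L})$. Theorem~\ref{thm:dense} yields a color $\chi(\sigma)$ and nodes $(b_j)_{j\in L}$ at some level $n'$. Complete these nodes to a marked extension $e'$ of $e$ by $(*)$.

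Given $t\geq n'$, take $q\geq t$ and $(F_j)_{j\in L}$ from Theorem~\ref{thm:dense}. For $j\notin L$, let $F_j$ be the set of nodes of $\Theta_j(q)$ above $e'_j$. The sets $\beta^q_j[F_j]$, at level $\hat q$, form a $t$-grid above $e'$ which gives color $\chi(\sigma)$ to $\sigma$. They are subsets of the $B^q_j$, so the earlier colors are preserved.
\end{proof}

Since $\cU$ is $k$-large and has length $\ell$, the coloring $\chi$ is constant on $\otimes v$ for some $v$ of length $\ell$ with $[v]\subseteq\cU$. Choose a stage $t\geq n$ whose active point satisfies $x^t\uh\lambda_n=e$. Take a $(t+1)$-grid $(q,(B_j)_j)$ as in the claim, and let $B'_j$ be the set of members of $B_j$ extending a string of $w^t_j$. By (d), every string of $w^t_j$ is a prefix of a node of $\Theta_j(t+1)$ above $e_j$. Hence $B'_j\uh\nu_t=w^t_j$.

Define a stem $u$ of length $\lambda_q$ by $u_i=\bigcup_{\sigma\in v_i}B'_{(i,\sigma)}$. Then $\psi_q$ is constant on $\otimes u$. On the other hand, every $T\in[u]$ equals $H^v$ for some $H$ with $H_j\uh\nu_t=w^t_j$ for all $j$. So $\pi_{t+1}\in\cS_H\subseteq\cR_T$ by (d). Since $q\geq t+1$, we get $[u]\subseteq\cO_q$, contradicting the choice of $\psi_q$.
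\end{proof}

\begin{lemma}[Iteration]\label{lem:iterate}
Let $\cU\subseteq\cK^n$ be $\vec k$-large and clopen, and let $s\geq1$. Let $(\cR_{\vec T})_{\vec T\in\cK^n}$ be an open family of requirements such that $\cR_{\vec T}$ is $s$-local for comeager many $\vec T\in\cU$. Then $\cO_\pi=\{\vec T:\pi\in\cR_{\vec T}\}$ is $\vec k$-large for some patch $\pi$.
\end{lemma}

\begin{proof}
Let $\cU$ have length $\ell$. For $m\leq n$ and $\vec T\in\cK^m$, let $\cR^m_{\vec T}=\{\pi:\vec T\in\cO_\pi^{(m)}\}$. For each $m$ this is an open family of requirements. We show by downward induction that there is $s_m$ such that $\cR^m_{\vec T}$ is $s_m$-local for comeager many $\vec T\in\cU^{(m)}$. The case $m=n$ is the hypothesis.

Assume the statement for $m+1$. By the Kuratowski--Ulam theorem, for comeager many $\vec T\in\cU^{(m)}$, the requirement $\cR^{m+1}_{\vec T,T}$ is $s_{m+1}$-local for comeager many $T$ in the section of $\cU^{(m+1)}$ at $\vec T$. This section is $k_m$-large and has length $\ell$. Lemma~\ref{lem:preserve} gives the statement for $m$, with $s_m=s_{m+1}2^{d2^\ell}$.

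For $m=0$ we obtain a local, hence nonempty, requirement. Any of its members is as desired.
\end{proof}

\subsection{Notion of forcing}\label{sec:forcing}

Fix $b\geq1$. A \emph{table} is a coloring $X$ of $D_{d+1}$ by strings of $b$ bits, and $X\uh\ell$ is its restriction to tuples of length less than $\ell$. An \emph{approximation of length $\ell$} is a tuple $(X\uh\ell,T^0\uh\ell,\dots,T^{n-1}\uh\ell)$, where the $T^m$ are boxes.

Let $(\Phi_e)$ enumerate the Turing functionals whose oracle consists of a table and finitely many boxes. A query to a missing box causes divergence. On an approximation of length $\ell$, a computation converges only if it halts within $\ell$ steps using the information in the approximation.

Define $\Psi_e(x)=\Phi_e(x)$ provided that $\Phi_e(0),\dots,\Phi_e(x)$ all converge to $(d+1)$-stems, each of which extends the previous one and gives at least two extensions to each of its strings. Otherwise, $\Psi_e(x)$ diverges. A total $\Psi_e$ describes a perfect $(d+1)$-box. Provably in $\RCA$, every perfect $(d+1)$-box computable from the oracle has such a description.

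\begin{definition}
A \emph{condition of rank $n\leq b$} is a tuple $c=(\ell,p,\vec\varphi,\vec k,\cU)$ where:
\begin{itemize}
\item $\ell\geq1$, and $p$ is the restriction of a table to $\ell$;
\item $\varphi_0,\dots,\varphi_{n-1}:C\to2$ depend only on the first $\ell$ bits of each coordinate;
\item $\vec k$ is an $n$-tuple of positive integers, and $\cU\subseteq\cK^n$ is $\vec k$-large and clopen of length $\ell$.
\end{itemize}
Let $\cX_c$ be the set of tables $X$ extending $p$ such that bit $t$ of $X(\tau)$ is $\varphi_t(\tau)$ whenever $t<n$ and $|\tau|\geq\ell$.
\end{definition}

The space $\cX_c$ is nonempty and compact. An approximation $\alpha$ with $n$ stems \emph{$c$-forces} a computation to diverge if the computation diverges on every approximation with $n$ stems which extends $\alpha$ and whose table part extends to a member of $\cX_c$.

\begin{lemma}[Treating a block]\label{lem:block}
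Let $c=(\ell,p,\vec\varphi,\vec k,\cU)$ have rank $n<b$. There is a condition
\[
c'=(\ell',p',(\vec\varphi,\varphi_n),(\vec k,\ell),\cU'\times\cK)
\]
with $\ell'\geq2^\ell$, $\cX_{c'}\subseteq\cX_c$ and $\cU'\subseteq\cU$, such that the following hold for every approximation $\alpha=(p',\vec u)$ of length $\ell'$ with $\vec u$ in $\cU'$, and every $e<\ell$.
\begin{enumerate}
\item For every $x<\ell$, either $\Phi_e^\alpha(x)$ converges, or $\alpha$ $c$-forces it to diverge.
\item For some $x<\ell'$, either $\alpha$ $c$-forces $\Psi_e(x)$ to diverge, or $\Psi_e^\alpha(x)$ converges to a stem $w$ and there are $\tau^0,\tau^1\in\otimes w$ such that $\varphi_n$ is constantly $\epsilon$ above $\tau^\epsilon$, for $\epsilon<2$.
\end{enumerate}
\end{lemma}

\begin{proof}
In $\cX_c\times\cK^n$, let $\cV_{e,x}$ and $\cW_{e,x}$ be the open sets on which $\Phi_e(x)$ and $\Psi_e(x)$ converge, respectively. Call a point \emph{regular} if it lies on the boundary of none of these countably many sets. By the Kuratowski--Ulam theorem, we can fix $X\in\cX_c$ such that $(X,\vec T)$ is regular for comeager many $\vec T$.

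Let $\cR_{\vec T}$ be empty if $\vec T\notin\cU$, or if $(X,\vec T)$ is on the boundary of some $\cV_{e,x}$ with $e,x<\ell$. Otherwise, let it consist of the patches $\pi$ such that for every $e<\ell$ there is $x$ satisfying one of the following:
\begin{itemize}
\item[(i)] $(X,\vec T)$ is outside the closure of $\cW_{e,x}$;
\item[(ii)] $\Psi_e^{X,\vec T}(x)$ converges to a stem $w$, and for each $\epsilon<2$ there is $\tau^\epsilon\in\otimes w$ above which $\pi$ is defined and constantly $\epsilon$.
\end{itemize}
This is an open family of requirements. Suppose that $\vec T\in\cU$ and $(X,\vec T)$ is regular. If $\Psi_e^{X,\vec T}$ is partial, then (i) holds for some $x$, so $e$ imposes no constraint on $\pi$. If it is total, the constraint imposed by $e$ is $1$-local by Lemma~\ref{lem:local}(2). So $\cR_{\vec T}$ is $\ell$-local by Lemma~\ref{lem:local}(1).

By Lemma~\ref{lem:iterate}, there is a patch $\pi$ such that $\{\vec T:\pi\in\cR_{\vec T}\}$ is $\vec k$-large. Let $\cU'$ be a $\vec k$-large clopen subset of this set, and let $\varphi_n$ extend $\pi$ by the value $0$.

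For each $\vec T\in\cU'$, properties (1) and (2) hold for all sufficiently long approximations to $(X,\vec T)$, and both persist under extension within $\cX_c\times\cK^n$. By compactness of $\cU'$, a single length $\ell'$ works for all $\vec T$. Take $\ell'\geq2^\ell$ large enough to determine $\cU'$ and $\varphi_n$ as well, and let $p'=X\uh\ell'$. Finally, $\cU'\times\cK$ is $(\vec k,\ell)$-large because $Q_\ell(\cU'\times\cK)=\cU'$.
\end{proof}

Conditions are finite objects, largeness of a clopen set is decidable, and forcing divergence is a $\Pi_1$ property. So Lemma~\ref{lem:block}, quantified over $b$, is a true sentence of first-order arithmetic.

\subsection{Proof of Proposition~\ref{prop:step}}

Let $N$ be an $\aleph_1$-saturated model of true arithmetic, and let $b\in N$ be nonstandard. Start with a condition $c_0\in N$ of rank $0$ and length $b$. Applying Lemma~\ref{lem:block} inside $N$ once for each standard $n$, we get conditions $c_n$ of rank $n$. Write $\ell_n$, $p_n$ and $\cU_n$ for the corresponding parts of $c_n$, and note that $k_n=\ell_n$. Put
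\[
M=\{a\in N:a<\ell_n\text{ for some }n\in\omega\},\qquad X=\bigcup_{n\in\omega}p_n.
\]
Then $M$ is an initial segment of $N$ closed under exponentiation, and $X$ is a coloring of $D_{d+1}$, in the sense of $M$, with $2^b$ colors. For $n\in\omega$ and $|\tau|\geq\ell_{n+1}$, bit $n$ of $X(\tau)$ is $\varphi_n(\tau)$. By monotonicity, $\cU_{n+1}^{(m)}\subseteq\cU_n^{(m)}$ for $m\leq n$.

A sequence $(v^n)_{n\in\omega}$ of stems of $N$, where $v^n$ has length $\ell_n$ and $v^{n+1}$ extends $v^n$, determines a box on $M$ all of whose levels are coded in $M$. Call a sequence $\vec T$ of $m$ such boxes \emph{admissible} if
\[
\vec T\uh\ell_n\text{ belongs to }\cU_n^{(m)}\text{ for every standard }n\geq m.
\]
The empty sequence is admissible, since each $\cU_n$ is large.

Fix an admissible $\vec T$ of length $m$, and let $Z=(X,\vec T)$. For computations relative to $Z$, we use indices which never query any further box. Let $n\geq m$. Large sets are nonempty, so $\vec T\uh\ell_{n+1}$ can be completed to an $n$-tuple of stems in $\cU_{n+1}^{(n)}$. This is the set $\cU'$ of Lemma~\ref{lem:block} applied to $c_n$. Therefore both conclusions of that lemma apply to $Z\uh\ell_{n+1}$, for $e<\ell_n$. In particular:
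\begin{itemize}
\item[$(\dagger)$] Let $n\geq m$ and $e,x<\ell_n$. If $\Phi_e(x)$ converges on an approximation which extends $Z\uh\ell_{n+1}$ and whose table part is an initial segment of $X$, then it converges on $Z\uh\ell_{n+1}$.
\end{itemize}

\begin{lemma}\label{lem:induction}
Every bounded $\Sigma_1(Z)$-definable subset of $M$ is coded in $M$, and $M[Z]\models\RCA+\RT^1$.
\end{lemma}

\begin{proof}
The initial segments of $Z$ are coded in $M$, and $M$ is closed under exponentiation. So every $\Sigma_1(Z)$ formula $\theta(x)$ is equivalent in $M$ to the convergence of $\Phi_e^Z(x)$ for some $e\in M$. Given $a\in M$, choose $n\geq m$ with $e,a<\ell_n$. By $(\dagger)$, the set of $x<a$ satisfying $\theta$ in $M$ is the set of $x<a$ such that $\Phi_e(x)$ converges on $Z\uh\ell_{n+1}$. This set is definable in $N$, so it has a code below $2^a\in M$. Hence $\Sigma_1(Z)$-induction holds, and $M[Z]\models\RCA$.

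Let $f:M\to k$ belong to $M[Z]$, with $k\in M$. For $n\in\omega$, the set of colors taken by $f$ above $\ell_n$ is bounded and $\Sigma_1(Z)$, hence coded. These sets are nonempty and decreasing. By saturation of $N$, some color lies in all of them, and this color occurs cofinally in $M$.
\end{proof}

This proves item (1) of Proposition~\ref{prop:step}. The next lemma is item (2).

\begin{lemma}
No color of $X$ is adherent to a perfect $(d+1)$-box in $M[Z]$.
\end{lemma}

\begin{proof}
Let $P\in M[Z]$ be a perfect $(d+1)$-box, described by a total $\Psi_e^Z$. Choose $n\geq m$ with $e<\ell_n$, and apply Lemma~\ref{lem:block}(2). Divergence of $\Psi_e(x)$ cannot be forced for any $x<\ell_{n+1}$, since this computation converges on an initial segment of $Z$. So there are $\tau^0,\tau^1\in\otimes P$ such that $\varphi_n$ is constantly $\epsilon$ above $\tau^\epsilon$. For every sufficiently long extension $\tau$ of $\tau^\epsilon$, bit $n$ of $X(\tau)$ is then $\epsilon$. Bit $n$ of an adherent color would have to be both $0$ and $1$.
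\end{proof}

It remains to prove item (3).

\begin{lemma}
Let $(S_0,\dots,S_{d-1},f)\in M[Z]$ be an instance of $\HL_d$ with at most $k_m$ colors. There is $T$ such that $(\vec T,T)$ is admissible and $M[Z,T]$ contains a solution.
\end{lemma}

\begin{proof}
We first transfer the instance to binary trees. Using the bounds on the $S_i$, define in $M[Z]$ an increasing function $h$ with $h(0)=0$, and maps $\rho_i:2^{h(t)}\to S_i(t)$ for all $t\in M$, such that $\rho_i$ sends the extensions of length $h(t+1)$ of each $\sigma\in2^{h(t)}$ onto the immediate successors of $\rho_i(\sigma)$. Call a stem $u\in M$ \emph{homogeneous} if its length is some $h(t)$ and $f(\rho_0(\sigma_0),\dots,\rho_{d-1}(\sigma_{d-1}))$ is the same for all $\sigma\in\otimes u$.

For standard $n>m$, let $F_n$ be the set of stems $v$ of length $\ell_n$ such that $(\vec T\uh\ell_n,v)$ belongs to $\cU_n^{(m+1)}$. By admissibility, $F_n$ is $k_m$-large in $N$. Let $G_n$ be the set of $v\in F_n$ having a homogeneous extension in $M$. It is coded, by Lemma~\ref{lem:induction}.

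The set $G_n$ is nonempty. Indeed, choose $t\in M$ with $h(t)\geq\ell_n$, and color $(2^{\ell_n})^d$ by padding with zeros to length $h(t)$ and then applying the $\rho_i$ and $f$. This coloring is coded, so it is constant on $\otimes v$ for some $v\in F_n$, and then $v\in G_n$.

Restriction maps $G_{n+1}$ into $G_n$. By saturation, there is a stem in $N$ whose restriction to $\ell_n$ lies in $G_n$ for every standard $n>m$. These restrictions determine a box $T$ on $M$, and $(\vec T,T)$ is admissible.

Call $t\in M$ \emph{useful} if $T\uh h(t)$ is homogeneous and, for each $i$, every extension of length $h(t+1)$ of a string in $T_i(h(t))$ belongs to $T_i$. We show that the useful numbers are cofinal in $M$. Given $t_0\in M$, let $\Phi_e(0)$ search for a useful $t\geq t_0$, with oracle $(Z,T)$. Choose $n>m$ with $e,h(t_0)<\ell_n$. Since $T\uh\ell_{n+1}\in G_{n+1}$, it has a homogeneous extension of some length $h(t)$, and necessarily $t\geq t_0$. Extend this stem to length $h(t+1)$ by taking all extensions of its strings. Then pad it with zeros to a large length $L\in M$, and join it with $Z\uh L$. If $L$ is large enough, the search halts on this approximation. By $(\dagger)$ for the admissible sequence $(\vec T,T)$, it halts with oracle $(Z,T)$.

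By Lemma~\ref{lem:induction}, $M[Z,T]\models\RCA+\RT^1$. So this structure contains an infinite sequence $t_0<t_1<\cdots$ of useful numbers whose homogeneous stems have the same color. Working there, define sets $R_i(q)\subseteq T_i(h(t_q))$ by recursion on $q$. Let $R_i(0)$ be any singleton. For each $\sigma\in R_i(q)$ and each immediate successor $a$ of $\rho_i(\sigma)$, choose an extension of $\sigma$ of length $h(t_q+1)$ which $\rho_i$ maps to $a$. It lies in $T_i$ because $t_q$ is useful. Prolong it within $T_i$ to length $h(t_{q+1})$, and put the result in $R_i(q+1)$.

The sets $\bigcup_q\rho_i[R_i(q)]$ are strong subtrees of the $S_i$ with level set $\{t_0,t_1,\dots\}$, and $f$ is constant on their level product.
\end{proof}

This proves Proposition~\ref{prop:step}, and with it Theorem~\ref{thm:sep} and Main Theorem~\ref{main1}.

\section{Open questions}

In a fixed dimension we have the implications $\HL_d\to\HLb_d\to\Ind_d$. Our model satisfies all three statements, so it says nothing about their converses. The case $d=1$ of the following question asks whether $\TT$ yields strong subtrees.

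\begin{question}
Does $\Ind_d$ imply $\HLb_d$ over $\RCA$?
\end{question}

The sets we add are built by finite extensions, with no reservoirs, and Lemma~\ref{lem:preserve} relies on this through its use of Baire category. We do not know whether locality is preserved by the forcings for weak K\"onig's lemma and Ramsey's theorem for pairs.

\begin{question}
Is the hierarchy $(\HL_d)_{d\geq1}$ still strict over $\mathsf{WKL}_0+\RT^2_2$?
\end{question}

\end{document}
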